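\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\reg}{\gamma_{\mathrm{reg}}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\out}{\mu_{\mathrm{out}}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\title[Equilibrium measure on curves via bounded variation]{The logarithmic equilibrium measure on curves via bounded variation}
\author{Claude}
\date{Autonomous unpublished manuscript}

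\begin{document}

\begin{abstract}
D\k{a}browski and Orponen proved that the logarithmic equilibrium measure of a compact set $\gamma\subset\R^d$ is absolutely continuous with respect to length wherever $\gamma$ is locally a $C^{1,\alpha}$ curve. We give a short, self-contained proof.

Up to a function of bounded variation, the potential along the curve is the potential of a measure on the unit circle. Convexity forces the latter to have bounded variation too, and the argument of F.~and M.~Riesz then gives absolute continuity. The proof needs no singular integrals, fractional Laplacians or bootstrapping.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Equilibrium measures and earlier work}
All measures in this paper are finite, positive Borel measures. The \emph{logarithmic potential} and \emph{energy} of a compactly supported measure $\sigma$ on $\R^d$ are
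\[
U\sigma(z):=\int\log\frac1{|z-w|}\,d\sigma(w)
\quad\text{and}\quad
\mathcal E(\sigma):=\int U\sigma\,d\sigma .
\]
Suppose that a compact set $\gamma\subset\R^d$ carries a probability measure of finite energy. Then one such measure has the least energy \cite[Theorem 5.4]{HK}. It is called the \emph{logarithmic equilibrium measure} on $\gamma$.

When is this measure absolutely continuous? In the plane it is harmonic measure with pole at infinity, and for rectifiable curves the answer goes back to F.~and M.~Riesz \cite{RR}; see also \cite{GM}. For Riesz kernels $|z-w|^{-s}$ with $s\ge d-2$, sets with interior and smooth hypersurfaces have been studied in \cite{Wa,HRSV}. The logarithmic kernel in dimensions $d\ge3$ lies outside this range. The maximum principle then fails, and the potential need not be constant on $\gamma$.

D\k{a}browski and Orponen \cite{DO} settled the case of $C^{1,\alpha}$ curves in every dimension. Their proof first obtains H\"older estimates for the potential. It then inverts the operators $\Delta^{(1-\beta)/2}U\Delta^{\beta/2}$ on $L^p$ over nearly flat graphs, using Calder\'on--Zygmund theory and complex interpolation. Finally, it raises the Frostman exponent of the measure in about $1/\alpha$ rounds. We know of no other proof for $d\geq 3$.

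\subsection{Results}
We give an elementary proof of the main theorem of \cite{DO}, in its original generality.

\begin{definition}\label{d:reg}
Let $\gamma\subset\R^d$ be compact. A point $z\in\gamma$ belongs to $\reg$ if there are $\alpha\in(0,1]$, a function $A\in C^{1,\alpha}(\R;\R^{d-1})$ and an open ball $B$ centred at $z$ such that, in suitably rotated coordinates, $\gamma\cap B=\{(x,A(x)):x\in\R\}\cap B$.
\end{definition}

\begin{thm}[{\cite[Theorem 1.3]{DO}}]\label{t:main}
If $\mu$ is the logarithmic equilibrium measure on a compact set $\gamma\subset\R^d$, then $\mu|_{\reg}\ll\mathcal H^1$.
\end{thm}

We deduce this from a one-dimensional statement in which the curve no longer appears. For a measure $\nu$ on $\R$, put
\[
k(t):=\log\frac1{|1-e^{it}|}=-\log|2\sin(t/2)|
\quad\text{and}\quad
V\nu(x):=\int k(x-y)\,d\nu(y).
\]
Thus $V\nu$ is the logarithmic potential of $\nu$, wrapped around the unit circle.

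\begin{thm}\label{t:tech}
Let $\nu$ be a measure on an open interval $J$ of length at most $1$, and write $K:=J\cap\spt\nu$. Let $\psi\colon J\to\R$ have bounded variation on compact subintervals. Assume that
\begin{equation}\label{e:obstacle}
V\nu\le\psi\ \text{ everywhere on }K
\qquad\text{and}\qquad
V\nu\ge\psi\ \text{ a.e. on }J .
\end{equation}
Then $\nu$ is absolutely continuous with respect to Lebesgue measure.
\end{thm}

The proof of Theorem \ref{t:main} is complete at the end of Section \ref{s:BV}. The paper \cite{DO} also contains local $L^p$ bounds for the density. Section \ref{s:Lp} is a supplement which recovers these as well.

\subsection{The proof: an outline}
There are three steps.
\begin{enumerate}
\item On a $C^{1,\alpha}$ graph, the logarithmic kernel differs from $k(x-y)$ by a kernel whose $x$-derivative is $O(|x-y|^{\alpha-1})$. This is integrable, so the error has bounded variation \emph{whatever the measure is}. The equilibrium conditions therefore take the form \eqref{e:obstacle}.
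\item In each gap of $K$, the function $V\nu$ is convex, lies above $\psi$, and meets $\psi$ at the ends. So it varies no more than $\psi$ does.
\item A measure on the circle whose potential has bounded variation is absolutely continuous.
\end{enumerate}

Each step has a precedent. The idea of splitting the potential into a part that is convex off the support and a more regular remainder is due to D\k{a}browski and Orponen \cite[Section 3]{DO}. Their convex part is adapted to the curve, and they use it to prove H\"older continuity. The principle behind (2) is familiar from work on the variation of maximal functions; see Carneiro and Svaiter \cite{CS}. Step (3) is a case of the F.~and M.~Riesz theorem, and we include the standard short proof of this case. It is used in the same way for the equilibrium measure of a subset of $\R$ satisfying Widom's condition \cite[Section 4]{EY}. For smoother weights on the circle, Pritsker \cite[Lemma 3.1]{Pr} obtains a bounded density from Lipschitz continuity of the potential.

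What is new here is the decision to measure regularity by total variation. The remainder has this regularity from the start, convexity preserves it, and it already implies absolute continuity. Hence nothing has to be inverted or iterated, and the graph need not be nearly flat.

\section{Preliminaries}

\subsection{Classical potential theory}
We only need Frostman's inequalities, in the following form. The proof is the usual one.

\begin{lemma}\label{l:frostman}
Let $\mu$ be the equilibrium measure on $\gamma$, and let $E:=\mathcal E(\mu)$. Then $U\mu\le E$ on $\spt\mu$. Moreover, $U\mu\ge E$ holds $\sigma$-a.e. for every measure $\sigma$ on $\gamma$ of finite energy.
\end{lemma}

\begin{proof}
Suppose that $N:=\{z\in\gamma:U\mu(z)<E\}$ has $\sigma(N)>0$. The kernel is bounded below on $\gamma\times\gamma$, so the probability measure $\tau:=\sigma|_N/\sigma(N)$ has finite energy. For small $t>0$ we get
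\[
\mathcal E((1-t)\mu+t\tau)=E+2t\Big(\int U\mu\,d\tau-E\Big)+O(t^2)<E,
\]
a contradiction. This proves the second claim. Applying it to $\sigma=\mu$, and recalling that $\int U\mu\,d\mu=E$, we see that $U\mu=E$ holds $\mu$-a.e. The first claim follows because $U\mu$ is lower semicontinuous.
\end{proof}

\subsection{Comparing a graph with the circle}
\begin{lemma}\label{l:kernel}
Let $\Gamma(x)=(x,A(x))$ with $A\in C^{1,\alpha}(\R;\R^{d-1})$, and let $J$ be an open interval of length at most $1$. There is a bounded continuous function $R$ on $J\times J$ such that, for $x\ne y$,
\[
\log\frac1{|\Gamma(x)-\Gamma(y)|}=k(x-y)+R(x,y)
\quad\text{and}\quad
|\partial_xR(x,y)|\le C|x-y|^{\alpha-1}.
\]
\end{lemma}

\begin{proof}
Write $\Gamma(x)-\Gamma(y)=(x-y)Q(x,y)$, where $Q(x,y):=\int_0^1\Gamma'(y+s(x-y))\,ds$. The function $Q$ is bounded and continuous, and $|Q|\ge1$ since its first coordinate is $1$. For $x\neq y$,
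\[
|\partial_xQ(x,y)|=\frac{|\Gamma'(x)-Q(x,y)|}{|x-y|}\le C|x-y|^{\alpha-1}.
\]
Now take $R(x,y):=S(x-y)-\log|Q(x,y)|$, where $S(t):=\log\frac{2\sin(t/2)}{t}$ is smooth on $[-1,1]$.
\end{proof}

By Fubini's theorem, for any measure $\nu$ on $J$ the function $R\nu(x):=\int R(x,y)\,d\nu(y)$ is absolutely continuous, and for a.e. $x\in J$
\begin{equation}\label{e:R}
|(R\nu)'(x)|\le C\int|x-y|^{\alpha-1}\,d\nu(y).
\end{equation}
The right hand side is in $L^1(J)$, so $R\nu$ has bounded variation.

\subsection{Proof of Theorem \ref{t:main} assuming Theorem \ref{t:tech}}\label{s:reduction}
Fix $z\in\reg$. Take $A$, $B$ and the coordinates from Definition \ref{d:reg}, and put $\Gamma(x)=(x,A(x))$. Choose an open interval $J$ of length at most $1$ with $z\in\Gamma(J)\subset B$. The arc $\Gamma(J)$ is a relatively open subset of $\gamma$, and countably many such arcs cover $\reg$. So it suffices to prove that $\mu|_{\Gamma(J)}\ll\mathcal H^1$.

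Let $\nu$ be the projection of $\mu|_{\Gamma(J)}$ to $J$, and let $\out:=\mu|_{\gamma\setminus\Gamma(J)}$. By Lemma \ref{l:kernel}, on $J$ we have
\begin{equation}\label{e:psi}
(U\mu)\circ\Gamma-E=V\nu-\psi,
\qquad\text{where}\quad
\psi:=E-R\nu-(U\out)\circ\Gamma .
\end{equation}
The function $(U\out)\circ\Gamma$ is in $C^1(J)$, because $\Gamma(J)$ avoids the compact set $\gamma\setminus\Gamma(J)$. Together with \eqref{e:R}, this shows that $\psi$ has bounded variation on compact subintervals of $J$.

If $x\in J\cap\spt\nu$, then $\Gamma(x)\in\spt\mu$. Also, the image under $\Gamma$ of Lebesgue measure on $J$ has finite energy, since $|\Gamma(x)-\Gamma(y)|\ge|x-y|$. Hence Lemma \ref{l:frostman} and \eqref{e:psi} give both inequalities in \eqref{e:obstacle}. By Theorem \ref{t:tech}, $\nu$ is absolutely continuous. Projection maps $\mathcal H^1$-null sets to Lebesgue null sets, so $\mu|_{\Gamma(J)}\ll\mathcal H^1$. \qed

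\begin{remark}
The same proof works if $A'$ is only Dini continuous, that is, if its modulus of continuity satisfies $\int_0^1\omega(t)\,dt/t<\infty$. One replaces $|x-y|^{\alpha-1}$ by the integrable kernel $1+\omega(|x-y|)/|x-y|$. For general Lipschitz graphs this kernel is not integrable, and we make no claim about that case.
\end{remark}

\section{Bounded variation of $V\nu$}\label{s:BV}

\subsection{Convexity in the gaps}
We use two facts about convexity. First, $k$ is $2\pi$-periodic and bounded below, and $k''(t)=1/(4\sin^2(t/2))>0$ on $(0,2\pi)$. Allowing convex functions to take the value $+\infty$, we conclude that for any measure $\sigma$ on $\R$,
\begin{equation}\label{e:convex}
\sigma\big((s,t)+2\pi\Z\big)=0
\quad\Longrightarrow\quad
V\sigma\text{ is convex on }[s,t].
\end{equation}
Second, a convex function $f\colon[s,t]\to\R$ is bounded below, and along any partition its values first decrease and then increase. Its total variation is therefore
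\begin{equation}\label{e:var}
\Var(f;[s,t])=f(s)+f(t)-2\inf_{[s,t]}f<\infty .
\end{equation}

\begin{proposition}\label{p:var}
Under the hypotheses of Theorem \ref{t:tech}, define $v:=\psi$ on $K$ and $v:=V\nu$ on $J\setminus K$. Then $v=V\nu$ a.e. on $J$, and
\[
\Var(v;[a,b])\le\Var(\psi;[a,b]),\qquad a,b\in K,\ a<b .
\]
\end{proposition}

\begin{proof}
The first claim is immediate from \eqref{e:obstacle}. Call the components of $[a,b]\setminus K$ \emph{gaps}, and let $(s,t)$ be one of them. By \eqref{e:convex}, $V\nu$ is convex on $[s,t]$. Passing from $V\nu$ to $v$ can only raise the two endpoint values, so $v$ is also convex on $[s,t]$, and it is finite. Inside the gap, $v$ is continuous and $v\ge\psi$ a.e. At the endpoints, $v=\psi$. Thus $\inf_{[s,t]}v\ge\inf_{[s,t]}\psi$, and \eqref{e:var} gives
\[
\Var(v;[s,t])\le\psi(s)+\psi(t)-2\inf_{[s,t]}\psi\le\Var(\psi;[s,t]).
\]

Now take any partition of $[a,b]$, and refine it by adding the endpoints of each gap that contains a partition point. The points of the refined partition that lie in $K$ cut $[a,b]$ into intervals $[s,t]$. For each of these, either $(s,t)$ is a gap, or it contains no partition point and $|v(t)-v(s)|=|\psi(t)-\psi(s)|$. In both cases $[s,t]$ contributes at most $\Var(\psi;[s,t])$ to the variation sum of $v$. Adding the contributions proves the proposition.
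\end{proof}

\subsection{The argument of F. and M. Riesz}
We regard $J$ as an arc of $\T:=\R/2\pi\Z$. The next proof is classical; compare \cite[Chapter 17]{Ru}.

\begin{proposition}\label{p:riesz}
Let $\sigma$ be a measure on $\T$. If $V\sigma$ agrees a.e. with a function $w$ of bounded variation on $\T$, then $\sigma$ is absolutely continuous.
\end{proposition}

\begin{proof}
Assume $\sigma\ne0$, and consider the holomorphic function
\[
F(\zeta):=\int\frac{1+\zeta e^{-iy}}{1-\zeta e^{-iy}}\,d\sigma(y),\qquad|\zeta|<1 .
\]
Write $F_r(x):=F(re^{ix})$ for $0<r<1$. Let $P_r(t)=\frac1{2\pi}(1+2\sum_{n\ge1}r^n\cos nt)$ be the Poisson kernel, which is positive and has integral $1$. The Fourier series of $k$ is $\sum_{n\ge1}n^{-1}\cos nt$, so $(P_r*k)'(t)=-\sum_{n\ge1}r^n\sin nt$. Expanding the kernel of $F$ in a geometric series, we obtain
\[
F_r=2\pi\,P_r*\sigma-2i\,(P_r*w)' .
\]
The function $P_r*w$ is an average of translates of $w$, so its variation is at most that of $w$. Hence
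\[
\|F_r\|_{L^1(\T)}\le2\pi\sigma(\T)+2\Var(w;\T),\qquad0<r<1 .
\]
Since $\operatorname{Re}F>0$, there is a holomorphic square root $G(\zeta)=\sum_{n\ge0}c_n\zeta^n$ of $F$. By Parseval's identity, $2\pi\sum|c_n|^2r^{2n}=\|F_r\|_{L^1(\T)}$, and so $\sum|c_n|^2<\infty$. Therefore $G(re^{ix})$ converges in $L^2(\T)$ as $r\to1$, and its square $F_r$ converges in $L^1(\T)$. Taking real parts, $P_r*\sigma$ converges in $L^1(\T)$. It also converges weak* to $\sigma$, so $\sigma\in L^1(\T)$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tech}}
Since $V\nu$ is finite on $K$, the measure $\nu$ has no atoms. It therefore suffices to show that $\nu_1:=\nu|_{[a,b]}$ is absolutely continuous whenever $a,b\in K$ and $a<b$. Put $\nu_2:=\nu-\nu_1$.

Both $V\nu_1$ and $V\nu_2$ are finite at $a$ and $b$, because their sum is finite there and $k$ is bounded below. By \eqref{e:convex} and \eqref{e:var}, it follows that $V\nu_2$ has bounded variation on $[a,b]$, and $V\nu_1$ has bounded variation on $[b,a+2\pi]$. On $[a,b]$ we have $V\nu_1=v-V\nu_2$ a.e., and $v$ has bounded variation there by Proposition \ref{p:var}. Thus $V\nu_1$ agrees a.e. with a function of bounded variation on $\T$. By Proposition \ref{p:riesz}, $\nu_1$ is absolutely continuous. \qed

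\medskip
This completes the proof of Theorem \ref{t:main}.

\section{$L^p$ bounds for the density}\label{s:Lp}

This section plays no part in the proof of Theorem \ref{t:main}. It uses two textbook theorems: for $1<p<\infty$, the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(\R)$, and the conjugation operator $H$, with multiplier $-i\operatorname{sgn}n$, is bounded on $L^p(\T)$. See \cite[Chapters 8 and 17]{Ru}.

\begin{thm}\label{t:Lp}
The density of $\mu|_{\reg}$ in Theorem \ref{t:main} lies in $L^p_{\loc}(\reg,\mathcal H^1)$ for every $p<\infty$.
\end{thm}

\begin{proposition}\label{p:Lp}
In Theorem \ref{t:tech}, assume also that $\psi$ is locally absolutely continuous and $\psi'\in L^p_{\loc}(J)$, where $1<p<\infty$. Then $\nu\in L^p_{\loc}(J)$.
\end{proposition}

\begin{proof}
Let $v$ be as in Proposition \ref{p:var}. It is smooth on $J\setminus K$, and $v\ge\psi$ everywhere because $\psi$ is now continuous. Fix any $[a,b]\subset J$. We may assume that $v=\psi$ at $a$ and $b$. Indeed, we can replace $\psi$ by $\psi+\chi(v-\psi)$, where $\chi\in C_c^\infty(J\setminus K)$ takes values in $[0,1]$ and equals $1$ on $\{a,b\}\setminus K$.

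Let $(s,t)$ be a component of $(a,b)\setminus K$. On $[s,t]$, the function $v$ is convex and $v\ge\psi$, with equality at the endpoints. So $v$ is continuous on $[s,t]$, hence absolutely continuous there, and
\[
\frac{\psi(x)-\psi(s)}{x-s}\le v'(x)\le\frac{\psi(t)-\psi(x)}{t-x},\qquad s<x<t .
\]
Thus $|v'|\le g:=2M(\psi'\mathbf 1_{[a,b]})\in L^p$ on $(s,t)$. The functions $(v-\psi)\mathbf 1_{(s,t)}$ belong to $W^{1,p}_0(a,b)$, and their derivatives are bounded by $(g+|\psi'|)\mathbf 1_{(s,t)}$. Their sum therefore converges in $W_0^{1,p}(a,b)$, and it equals $v-\psi$. We conclude that $V\nu\in W^{1,p}(a,b)$.

Comparing Fourier coefficients gives
\[
\nu=\tfrac1{2\pi}\nu(\T)+\tfrac1\pi H\big((V\nu)'\big)
\]
as distributions on $\T$. Here $(V\nu)'$ is the sum of an $L^p$ function and a distribution vanishing on $(a,b)$. The operator $H$ maps the former into $L^p$. It maps the latter to a distribution that is smooth on $(a,b)$, since the kernel $\frac1{2\pi}\cot(t/2)$ of $H$ is smooth away from $0$. Hence $\nu\in L^p_{\loc}(a,b)$.
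\end{proof}

\begin{proof}[Proof of Theorem \ref{t:Lp}]
Take $\nu$ and $\psi$ from Section \ref{s:reduction}; we know that $\nu\in L^1(J)$. Suppose that $\nu\in L^q_{\loc}(J)$ for some $q\ge1$, and let $q<p<\infty$ with $1/q-1/p<\alpha$. By \eqref{e:R}, \eqref{e:psi} and Young's convolution inequality, $\psi'\in L^p_{\loc}(J)$. Proposition \ref{p:Lp} then gives $\nu\in L^p_{\loc}(J)$. Every finite exponent is reached in finitely many steps.
\end{proof}

\begin{remark}
Apart from \eqref{e:obstacle}, these arguments only used that $\psi+R\nu$ is locally Lipschitz on $J$. They therefore apply when the constant $E$ is replaced by a Lipschitz function of $x$. This yields the technical theorem \cite[Theorem 1.9]{DO}, without its smallness assumption on the Lipschitz constant of $A$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{CS} E.~Carneiro and B.~F. Svaiter, \emph{On the variation of maximal operators of convolution type}, J. Funct. Anal. \textbf{265} (2013), 837--865. arXiv:1309.1529.

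\bibitem{DO} D.~D\k{a}browski and T.~Orponen, \emph{On the logarithmic equilibrium measure on curves}, preprint (2025). arXiv:2506.07752.

\bibitem{EY} A.~Eremenko and P.~Yuditskii, \emph{Comb functions}, Contemp. Math. \textbf{578} (2012), 99--118. arXiv:1109.1464.

\bibitem{GM} J.~B. Garnett and D.~E. Marshall, \emph{Harmonic Measure}, Cambridge University Press, 2005.

\bibitem{HRSV} D.~P. Hardin, A.~Reznikov, E.~B. Saff and A.~Volberg, \emph{Local properties of Riesz minimal energy configurations and equilibrium measures}, Int. Math. Res. Not. IMRN (2019). arXiv:1707.03926.

\bibitem{HK} W.~K. Hayman and P.~B. Kennedy, \emph{Subharmonic Functions}, Vol.~I, Academic Press, 1976.

\bibitem{Pr} I.~E. Pritsker, \emph{Weighted energy problem on the unit circle}, Constr. Approx. \textbf{23} (2006), 103--120. arXiv:1307.5454.

\bibitem{RR} F.~Riesz and M.~Riesz, \emph{\"Uber die Randwerte einer analytischen Funktion}, Quatri\`eme Congr\`es des Math\'ematiciens Scandinaves (Stockholm, 1916), 27--44.

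\bibitem{Ru} W.~Rudin, \emph{Real and Complex Analysis}, 3rd ed., McGraw--Hill, 1987.

\bibitem{Wa} H.~Wallin, \emph{Regularity properties of the equilibrium distribution}, Ann. Inst. Fourier (Grenoble) \textbf{15} (1965), 71--90.

\end{thebibliography}

\end{document}
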